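\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sX}{\mathsf{X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\title{Shock fluctuations in flat TASEP,\\ uniformly in the strength of the shock}
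\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We study TASEP started from the even sites, with jump rate $1$ on the left of the origin and $\alpha<1$ on the right. The fluctuations at the resulting shock are known when $\alpha$ is fixed, and when $a=2^{-4/3}(1-\alpha)t^{1/3}$ is fixed, $t$ being the time. We determine the joint distributions of the particles near the shock for every dependence of $\alpha$ on $t$, with an error $\Or((\alpha t)^{-1/3})$ whose exponent is optimal. The critical process of Ferrari and Nejjar has this accuracy up to $a\sim t^{1/6}$, and from there on two independent Airy$_1$ processes do. In particular, the law $F_{\rm GOE}^2$ appears as soon as $a\to\infty$ and $\alpha\to1$, at whatever speed. We compute the first correction to it, which is of order $a^{-2}$. We also prove the monotonicity in $a$ that had been observed numerically.
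\end{abstract}

\section{Introduction}
In the totally asymmetric simple exclusion process (TASEP), particles on $\Z$ jump to the right whenever their clock rings and the next site is free. If slow particles are placed in front of fast ones, the density develops a discontinuity, called a shock. For Bernoulli initial data the shock has Gaussian fluctuations of size $t^{1/2}$, inherited from time zero~\cite{FF94}. For deterministic initial data only the dynamics contributes, and the size is $t^{1/3}$.

Ferrari and Nejjar studied the system in which $2\Z$ is initially occupied and the jump rate is $1$ on the left and $\alpha$ on the right. For fixed $\alpha<1$ they showed that the one-point law at the shock tends to a product of two GOE Tracy--Widom distributions~\cite{FN14}. For $1-\alpha=2a(t/2)^{-1/3}$ with $a$ fixed, they obtained a limit process $\mathcal M_a$~\cite{FN15}. They conjectured that the product reappears as $a\to\infty$. They also saw numerically that the distribution function of $\mathcal M_a(0)$ decreases in $a$, and left the proof open.

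Quastel and Rahman~\cite{QR20} identified $\mathcal M_a$ with the KPZ fixed point started from a wedge. They proved the conjecture, with an error $\Or(1/a)$, and its multi-point version. Related limits were obtained by probabilistic methods in~\cite{Nej18,DS25}, and macroscopic shocks were studied further in~\cite{FGN19,FN24}. These works either keep the jump of the density fixed, or let $a\to\infty$ only after the KPZ scaling limit has been taken. To our knowledge the range $t^{-1/3}\ll1-\alpha\ll1$ has not been treated, and no rate of convergence in $t$ is known at a shock. For the one-point law of flat TASEP without a shock, finite time corrections were computed in~\cite{FF11}.

In this paper $\alpha$ may depend on $t$ arbitrarily. Theorem~\ref{ThmMain} gives the joint distributions near the shock for all $\alpha\in(0,1]$ up to an error $\Or((\alpha t)^{-1/3})$. It shows that the limit theorem of~\cite{FN15} holds uniformly in $a$ as long as $\alpha\to1$. Theorem~\ref{ThmOnePoint} shows that the distance to the product law is exactly of order $a^{-2}$, already at finite time. Theorem~\ref{ThmMono} proves the monotonicity in $a$, together with log-convexity.

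The obstacle is that the correlation kernel diverges as $a\to\infty$. For the limit kernel this was overcome in~\cite{QR20} by a factorization that reflects the two slopes of the wedge, and our approach owes much to that idea. We work at finite time and write the distribution as a $2\times2$ block determinant on contours. Multiplying by a triangular operator of determinant one makes the pole responsible for the divergence cancel. The dependence on several points is carried by a sum over lattice paths, in the spirit of the hitting formulas of~\cite{MQR21,LL25}. We compare this sum with its Brownian analogue using a coupling due to Rio~\cite{Rio09}.

Section~\ref{SectResults} contains the model and the results. Theorems~\ref{ThmMain} and~\ref{ThmOnePoint} are proven in Section~\ref{SectAsympt}, and Theorem~\ref{ThmMono} in Section~\ref{SectMono}.

\section{Model and results}\label{SectResults}
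Let $x_n(t)$ be the position of particle $n\in\Z$ at time $t$. In the \emph{two-speed TASEP}, $x_n(0)=-2n$, and particle $n$ has jump rate $1$ if $n\geq1$ and jump rate $\alpha$ if $n\leq0$. We take $0<\alpha\leq3/2$ and set
\begin{equation}
\delta=1-\alpha,\qquad \tau=(t/2)^{1/3},\qquad a=\delta\tau/2 .
\end{equation}
For points $\bP=(P_1,\dots,P_d)$, $P_k=(m_k,n_k)\in\Z^2$, with $n_k\geq1$ and $m_1-n_1>\dots>m_d-n_d$, we study
\begin{equation}
p_t(\bP)=\Pb\Big(\bigcap_{k=1}^d\{x_{n_k}(t)\geq m_k-n_k\}\Big).
\end{equation}

\subsection{Macroscopic behavior}
For $\alpha<1$ the density jumps from $1/2$ to $1-\alpha/2$ at the position $-\delta t/2$. In the coordinates $(m,n)=(x+n,n)$ the shock is at
\begin{equation}
P_*=(m_*,n_*)=\big(\alpha t/4,\ (2-\alpha)t/4\big).
\end{equation}
Each side of the shock has its own KPZ scaling. To $P=P_*+(\mu,\nu)$ we therefore assign two pairs of coordinates,
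\begin{equation}\label{eqCoord}
u=\frac{\nu-\mu}{2\tau^2},\quad s=-\frac{\mu+\nu}{\tau},\qquad
u'=\frac{(1-\delta^2)\,u}{(1-\delta^4)^{2/3}},\quad s'=\frac{s+4au}{(1-\delta^4)^{1/3}} .
\end{equation}
Here $u$ is the rescaled distance of the site $m-n$ from the shock. The variables $s$ and $s'$ are the rescaled deviations from the macroscopic profiles on the left and on the right. We write $\bu=(u_1,\dots,u_d)$ for the $u$-coordinates of $\bP$, and similarly $\bs,\bu',\bs'$. Note that $u_1<\dots<u_d$ and $|u'|\leq|u|$.

\subsection{Uniform scaling regime}
Theorem~2.2 of~\cite{FN15} states that, for fixed $a\in\R$ and $t\to\infty$,
\begin{equation}\label{eqFN}
-\tau^{-1}\big(x_{\lfloor t/4+(a+u)\tau^2\rfloor}(t)+2(a+u)\tau^2\big)\longrightarrow\mathcal M_a(u)
\end{equation}
in finite-dimensional distributions. The event that the left side is at most $s$ corresponds to a point $P$ whose coordinates \eqref{eqCoord} tend to $(u,s)$. For $a=0$ the limit is $\mathcal M_0(u)=2^{1/3}\mathcal A_1(2^{-2/3}u)$, where $\mathcal A_1$ is the Airy$_1$ process~\cite{BFPS07}. With $F_1$ the GOE Tracy--Widom distribution function~\cite{TW96}, put
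\begin{equation}
\Phi(\bu,\bs)=\Pb\Big(\bigcap_{k=1}^d\{\mathcal M_0(u_k)\leq s_k\}\Big),\qquad F(s)=F_1(2^{2/3}s)=\Pb(\mathcal M_0(u)\leq s).
\end{equation}

\begin{defin}
We call $\bP$ \emph{$L$-admissible} if, for all $k$,
\[
|m_k-m_*|\leq L(\alpha t)^{2/3},\qquad|n_k-n_*|\leq Lt^{2/3},\qquad|\min\{s_k,s_k'\}|\leq L .
\]
\end{defin}
Thus the points lie in the KPZ window around the shock, at heights where fluctuations take place. They may be arbitrarily close to each other. Our main result is the following.

\begin{thm}\label{ThmMain}
Fix $d\geq1$ and $L\geq2$. There is a constant $C$ such that the following holds for all $t\geq1$, all $\alpha$ and all $L$-admissible $\bP$.
\begin{itemize}
\item[(a)] If $-L\leq a\leq Lt^{1/6}$, then
\[
\Big|p_t(\bP)-\Pb\Big(\bigcap_{k=1}^d\{\mathcal M_a(u_k)\leq s_k\}\Big)\Big|\leq Ct^{-1/3}.
\]
\item[(b)] If $0<\alpha<1$, then
\[
\big|p_t(\bP)-\Phi(\bu,\bs)\,\Phi(\bu',\bs')\big|\leq C\big(a^{-2}+(\alpha t)^{-1/3}\big).
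\]
\end{itemize}
\end{thm}
For $a\geq t^{1/6}$ the term $a^{-2}$ can be dropped. So the two parts together cover all $\alpha\in(0,1]$ with error $\Or((\alpha t)^{-1/3})$. The exponent $1/3$ cannot be improved in either part, see Remark~\ref{RemOpt}.

\begin{cor}\label{Cor}
Let $t\to\infty$ and $\alpha=\alpha(t)$.
\begin{itemize}
\item[(i)] If $a\to\infty$ and $\alpha t\to\infty$, then $p_t(\bP)-F(\min_ks_k)F(\min_ks'_k)\to0$, uniformly over $|s_k|,|s_k'|\leq L$.
\item[(ii)] If $\alpha\to1$ and $a\geq-L$, then the difference in Theorem~\ref{ThmMain}(a) tends to $0$, uniformly over $L$-admissible $\bP$.
\end{itemize}
\end{cor}
Part (i) says that the profile at the shock is the maximum of two lines with independent GOE offsets. In~\cite{QR20} this was shown in the iterated limit. Part (ii) is false for fixed $\alpha<1$, because of the factor $(1-\delta^4)^{-1/3}$ in $s'$.

For a single point we obtain a finer expansion.
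\begin{thm}\label{ThmOnePoint}
Uniformly over $t\geq1$, $0<\alpha<1$ and points $P$ with $|s|,|s'|\leq L$,
\begin{equation}\label{eqOnePoint}
p_t(P)=F(s)F(s')+\frac{F'(s)F'(s')}{4a^2}+\Or\big(a^{-4}+(\alpha t)^{-2/3}\big).
\end{equation}
\end{thm}
A correction of the same form occurs in the two-point function of the Airy$_2$ process~\cite{Wid04,AvM05}.

\begin{remark}
The constants depend on $L$, so we obtain no rate that is uniform in the tails. We also do not treat $a\to-\infty$, where there is a rarefaction fan instead of a shock.
\end{remark}

\subsection{Last passage percolation}
Put independent exponential weights on $\Z^2$, of rate $1$ in the rows $n\geq1$ and of rate $\alpha$ in the other rows. Then $p_t(\bP)$ is the probability that the last passage times from the antidiagonal to $P_1,\dots,P_d$ are all at most $t$, see~\cite[Section~2.3]{FN15}. The results above are therefore also statements about this model.

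\subsection{Comparison with the numerical study}
Let $G_a(s)=\Pb(\mathcal M_a(0)\leq s)$. In~\cite[Section~2.4]{FN15} it was observed, on a grid of values, that $G_a$ decreases in $a$ and stays above $F^2$. (There the argument $s$ is rescaled by $2^{1/3}$.)
\begin{thm}\label{ThmMono}
For every $s\in\R$, the function $a\mapsto G_a(s)$ is log-convex and strictly decreasing on $[0,\infty)$. As $a\to\infty$,
\begin{equation}\label{eqGa}
G_a(s)=F(s)^2+\frac{F'(s)^2}{4a^2}+\Or(a^{-4}).
\end{equation}
In particular, $G_a(s)>F(s)^2$ for all $a\geq0$.
\end{thm}
The convergence looked nearly exponential in the range $a\leq1.8$ accessible in~\cite{FN15}, but it is polynomial. This is consistent with Table~1 there. At $a=1.2,\ 1.5,\ 1.8$ the distance of the mean from its limit, multiplied by $a^2$, equals $0.061,\ 0.064,\ 0.065$.

\section{Asymptotic analysis -- Proof of Theorems~\ref{ThmMain} and~\ref{ThmOnePoint}}\label{SectAsympt}
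We derive the block determinant in Section~\ref{SectFinite}. In Section~\ref{SectScaling} we state three estimates and deduce the theorems from them. The estimates are proven in Section~\ref{SectEstimates}.

The factor $1/(2\pi\I)$ is included in all contour measures, and Fredholm determinants on contours are defined by their series. For $b\in\R$ let $\Sigma(b)=b+e^{\pm3\pi\I/4}\R_+$, oriented upwards, and $\Gamma(b)=b+e^{\pm\pi\I/4}\R_+$, oriented downwards.

\subsection{Finite time formula}\label{SectFinite}
For $P=(m,n)$ let $f_P(w)=e^{tw}(1-w)^nw^{-m}$. Consider lattice paths $\gamma$ with steps $(-1,0)$ and $(0,1)$. Such a path meets the diagonal through $P_k$ in at most one point $\gamma_k=P_k+(D_k,D_k)$. Let $\mathcal T$ be the set of paths that start at $\gamma_1$, end at $\gamma_d$ and satisfy $\min_kD_k=0$. From $\gamma_q$ to $\gamma_{q+1}$ there is a fixed number $N_q$ of steps. If $B_q$ of them are horizontal, then
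\begin{equation}\label{eqD}
D_{q+1}-D_q=m_q-m_{q+1}-B_q .
\end{equation}
Each sequence of $N=\sum_qN_q$ steps gives exactly one path in $\mathcal T$. Define
\begin{equation}
H(z,w)=\sum_{\gamma\in\mathcal T}\frac{f_{\gamma_d}(w)}{f_{\gamma_1}(z)},\qquad Q(z,w)=\frac{H(z,w)}{z-w}.
\end{equation}
With $e^\lambda=\frac{z(1-w)}{w(1-z)}$ we have, for every $k$,
\begin{equation}\label{eqAnchor}
\frac{f_{\gamma_d}(w)}{f_{\gamma_1}(z)}=\frac{f_{P_k}(w)}{f_{P_k}(z)}\,e^{\lambda D_k}\prod_{q<k}z^{B_q}(1-z)^{N_q-B_q}\prod_{q\geq k}w^{B_q}(1-w)^{N_q-B_q}.
\end{equation}
In particular $H(w,w)=1$. Finally, set $r_1=1/2$, $r_2=\alpha/2$ and
\begin{gather*}
q_1(w,z)=\frac1{w-z}-\frac1{w+z-1},\qquad q_2(w,z)=\frac1{w+z-\alpha}-\frac1{w-z+\delta},\\
J(w,w')=\frac1{w+w'-\alpha}-\frac1{w+w'-1}+\frac1{w-w'}-\frac1{w-w'+\delta}.
\end{gather*}

\begin{prop}\label{PropFormula}
\begin{itemize}
\item[(i)] Let $0<b<\alpha/2<b_1,b_2<1$, with $b_1>1-b$ and $b+\delta<b_2<\alpha-b$. Then $p_t(\bP)=\det(1-T_0)$ on $\Sigma(b)$, where
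\[
T_0(w,w')=\sum_{j=1}^2\int_{\Gamma(b_j)}q_j(w,z)\,Q(z,w')\,\dx z .
\]
For $\alpha=1$ we have $T_0(w,w')=Q(1-w,w')$, and any $b\in(0,1/2)$ can be used.
\item[(ii)] Let $\alpha<1$, $0<b_i<r_i$ and $b_2<b_1<b_2+\delta$. Put $\Sigma_i=\Sigma(b_i)$, and $\tilde w=2r_i-w$ for $w\in\Sigma_i$. Then $p_t(\bP)=\det(1-T)$ on $\Sigma_1\cup\Sigma_2$, where
\[
T(w,w')=Q(\tilde w,w')+J(w,w')\,\Id(w\in\Sigma_2,\ w'\in\Sigma_1).
\]
In the block $w\in\Sigma_2$, $w'\in\Sigma_1$, the singularity at $w+w'=\alpha$ is removable.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $n_l\geq n_k$ for some $l<k$. Then $m_l>m_k$. The condition at $P_l$ implies the one at $P_k$, and $D_k\geq D_l$ for every path. Deleting $P_k$ then changes neither $p_t$ nor $H$. (If $k=d$, the last steps sum to $1$ in \eqref{eqAnchor}.) So we may assume $n_1<\dots<n_d$.

\emph{Step 1: the known kernel.} We start from~\cite[Proposition~3.1]{FN15}, which builds on~\cite{BFS09}. In the variables $y=x+n$, $z=v+1$, and after conjugation by $(-1)^n$, it reads as follows. We have $p_t(\bP)=\det(1+\phi-K)$ on $\{(k,y):y<m_k\}$. Here $\phi(k,y;l,y')$ vanishes for $k\geq l$, and for $k<l$ it is the coefficient of $w^{y-y'}$ in $(1-w)^{n_k-n_l}$. Further,
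\[
K(k,y;l,y')=\sum_{j=1}^2\oint\!\!\oint\varphi_{k,y}(w)\,q_j(w,z)\,\psi_{l,y'}(z)\,\dx z\,\dx w,
\]
with $\varphi_{k,y}=f_{(y+1,n_k)}$ and $\psi_{k,y}=1/f_{(y,n_k)}$. The variable $w$ runs over a small circle around $0$. The $z$-contour encloses only the pole $1$ for $j=1$, and only the poles $1$ and $\alpha-w$ for $j=2$.

Write $g^\circ$ for the principal part at $1$ of a function $g$. Computing the $z$-integrals gives $K=\oint\varphi_{k,y}\,\mathcal R\psi_{l,y'}\,\dx w$, where
\begin{equation}\label{eqR}
\mathcal Rg(w)=g^\circ(w)+g^\circ(1-w)-g^\circ(w+\delta)+(g-g^\circ)(\alpha-w).
\end{equation}
The rows of $K$ with $y<-n_d$ vanish, and $\phi$ is strictly triangular and vanishes for $y'>y$. So we may restrict to $y\geq-M$ for any $M\geq n_d$. Since $\det(1+\phi)=1$, the identity $\det(1-AB)=\det(1-BA)$ turns $p_t(\bP)$ into the Fredholm determinant, on the circle, of $\mathcal R[Q_M(\cdot,w')](w)$, where
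\[
Q_M(z,w)=\sum_{k,l}\ \sum_{-M\leq y<m_k}\ \sum_{-M\leq y'<m_l}\psi_{k,y}(z)\,(1+\phi)^{-1}(k,y;l,y')\,\varphi_{l,y'}(w).
\]
The inverse is taken on the restricted index set. As $M\to\infty$, $Q_M$ converges locally uniformly on $0<|w|<\min\{1,|z|\}$, $z\neq1$.

\emph{Step 2: the limit is $Q$.} Take $0<w<z<1$. On all of $\Z$ we have $\psi_1\phi_{1k}=\psi_k$, $\phi_{kl}\phi_{lj}=\phi_{kj}$ and $\phi_{ld}\varphi_d=\varphi_l$. Expanding $(1+\phi)^{-1}$ and using inclusion--exclusion, the limit is the sum of
\[
\psi_{1,y_1}(z)\prod_{q<d}\phi(q,y_q;q+1,y_{q+1})\,\varphi_{d,y_d}(w)
\]
over all $(y_1,\dots,y_d)$ with $\min_k(y_k-m_k)<0$. Lowering all $y_k$ by one multiplies this term by $w/z$. So the limit is $w/(z-w)$ times the same sum over $\min_k(y_k-m_k)=0$. Splitting according to the first $k$ with $y_k=m_k$, we get
\[
\frac1{z-w}\sum_k\frac{f_{P_k}(w)}{f_{P_k}(z)}\,p_k^-(z)\,p_k^+(w).
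\]
Here $p_k^-(z)$ is the probability that, in Bernoulli trials of parameter $z$, more than $m_l-m_k$ successes precede the $(n_k-n_l)$-th failure, for all $l<k$. Similarly, $p_k^+(w)$ is the probability, with parameter $w$, that at most $m_k-m_l$ successes precede the $(n_l-n_k)$-th failure, for all $l>k$.

More than $i$ successes precede the $j$-th failure if and only if there are more than $i$ successes among the first $i+j$ trials. Read the steps of $\gamma$ outwards from $\gamma_k$, horizontal steps being successes. By \eqref{eqD} the two events become $D_l>D_k$ for all $l<k$, and $D_l\geq D_k$ for all $l>k$. By \eqref{eqAnchor} the sum over $k$ equals $H(z,w)$. Hence $Q_M\to Q$, by analytic continuation.

\emph{Step 3: contours.} The kernel $\mathcal R[Q(\cdot,w')](w)$ is holomorphic for $\Re w,\Re w'<\alpha/2$, $w,w'\neq0$, and it decays exponentially in $w'$ to the left. So the circle can be opened to $\Sigma(b)$, for any $0<b<\alpha/2$. For $g=Q(\cdot,w')$ and $\alpha/2<b'<1$,
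\begin{equation}\label{eqCauchy}
\int_{\Gamma(b')}\frac{g(z)}{\zeta-z}\,\dx z=g^\circ(\zeta)-g(\zeta)\,\Id\big(\zeta\text{ is to the right of }\Gamma(b')\big).
\end{equation}
Together with \eqref{eqR}, this proves (i).

For (ii), first assume also that $b_1<\alpha/2$. For $w\in\Sigma_2$, the point $1-w$ is to the right of $\Gamma(1-b_1)$, while $w$, $w+\delta$ and $\alpha-w$ are to its left. Since $J(w,w')=-(q_1+q_2)(w,1-w')$, \eqref{eqCauchy} gives
\[
\mathcal Rg(w)=g(1-w)+g(\alpha-w)+\int_{\Sigma_1}J(w,w'')\,g(1-w'')\,\dx w''.
\]
Insert this in every row of every term of the Fredholm series on $\Sigma_2$. Whenever the first summand is chosen, move the corresponding variable from $\Sigma_2$ to $\Sigma_1$. No pole is crossed. We obtain
\[
p_t(\bP)=\det\big(1-(1+\mathsf J)\mathsf Q\big)\quad\text{on }\Sigma_1\cup\Sigma_2,
\]
where $\mathsf Q(w,w')=Q(\tilde w,w')$ and $\mathsf J=T-\mathsf Q$.

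After conjugation by $e^{-tw/2}$ on $\Sigma_1$ and by $e^{tw/2}$ on $\Sigma_2$, both kernels decay exponentially in both variables. So Fredholm determinants are multiplicative. As $\mathsf J$ is strictly triangular, $\mathsf J^2=0$ and $\det(1-\mathsf J)=1$. Multiplying by $1-\mathsf J$ from the left gives $p_t(\bP)=\det(1-\mathsf J-\mathsf Q)$.

Since $H(w,w)=1$, the pole of $Q(\alpha-w,w')$ cancels the first term of $J$. No other singularity is met when $(b_1,b_2)$ moves in the convex set described in (ii). This removes the assumption $b_1<\alpha/2$.
\end{proof}

\subsection{Scaling limit and asymptotics}\label{SectScaling}
From now on $\bP$ is $L$-admissible, and $c,C>0$ depend only on $d$ and $L$. We may assume that $\alpha t$ is large, since otherwise the theorems are trivial. We also assume $a\geq-L$, and the index $2$ is used only when $a\geq2$. Put $\chi(w)=w(1-w)$ and
\[
\eta_1=2/\tau,\qquad\eta_2=(1-\delta^4)^{-1/3}\eta_1\asymp(\alpha t)^{-1/3},\qquad\e_i=\chi(r_i)\eta_i .
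\]
Then
\begin{equation}\label{eqScales}
\delta=a\eta_1,\quad r_1-r_2=2a\e_1,\quad\e_2\leq\e_1,\quad\e_2\eta_2\leq\e_1\eta_1,\quad t\e_i^3\asymp r_i^2 .
\end{equation}
Write $(u^1,s^1)=(u,s)$ and $(u^2,s^2)=(u',s')$. Then \eqref{eqCoord} becomes
\[
u^i=\tfrac12\e_i\eta_i(\nu-\mu),\qquad s^i=-\eta_i\big((1-r_i)\mu+r_i\nu\big).
\]
Admissibility gives $|u_k^i|\leq C$ and $-L\leq s^i_k\leq C/\eta_i$.

Let $f_*=f_{P_*}$, with principal branches. Define $E_k$ and $h$ by
\[
f_{P_k}=f_*E_k,\qquad H(z,w)=\frac{f_*(w)}{f_*(z)}\,h(z,w).
\]
A direct computation gives, for $w=r_i+\e_iW$,
\begin{equation}\label{eqDer}
\frac{\dx\log f_*}{\dx w}=-t\,\frac{(w-r_1)(w-r_2)}{\chi(w)},\qquad
\frac{\dx\log E_k}{\dx W}=\frac{\chi(r_i)}{\chi(w)}\,(s_k^i-2u_k^iW).
\end{equation}
Let $\mathcal V$ be the set of $W$ with $\Re W\leq-1/2$ that lie within distance $20L$ of $\Sigma(0)$. For $W\in\mathcal V$ attached to $r_i$, we write
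\[
w=r_i+\e_iW,\quad\tilde w=r_i-\e_iW,\quad X=1+|W|,\quad Y=\min\{X,1/\eta_i\}.
\]
Similarly $w',\tilde w',X',Y'$ refer to $W'\in\mathcal V$ attached to $r_j$.

\begin{prop}[Steep descent]\label{PropSteep}
Let $g_i(W)=f_*(w)/f_*(\tilde w)$. For $W\in\mathcal V$,
\[
|g_i(W)|\leq Ce^{-cXY^2},\qquad
\Big|\frac{f_*(w)}{f_*(r_i)}\Big|+\Big|\frac{f_*(r_i)}{f_*(\tilde w)}\Big|\leq Ce^{-cXY^2+C|a|^{3/2}},
\]
and $\log g_i(W)=-\frac23W^3+\Or(\eta_i^2X^5)$. Moreover $f_*(r_2)/f_*(r_1)\leq e^{-4a^3/3}$.
\end{prop}

Set $\omega=\max_kE_k(r_2)/E_k(r_1)$, and $\omega_{11}=\omega_{22}=1$, $\omega_{12}=\omega$, $\omega_{21}=1/\omega$.

\begin{prop}[Bound on the path sum]\label{PropBound}
For $W,W'\in\mathcal V$,
\[
|h(\tilde w,w')|\leq\omega_{ij}\,e^{C(XY+X'Y')}.
\]
For $a\geq2$ we also have $|\log(E_k(r_2)/E_k(r_1))|\leq Ca^2$.
\end{prop}

We now define the Gaussian analogue of $h$. Given $(\bu,\bs)$, let $\Delta_q=u_{q+1}-u_q$, and let $\xi_q$ be independent centered Gaussian variables of variance $2\Delta_q$. Define $\hat D_k$ by $\hat D_{q+1}-\hat D_q=s_{q+1}-s_q-\xi_q$ and $\min_k\hat D_k=0$. With $\hat E_k(W)=e^{s_kW-u_kW^2}$, set
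\begin{equation}\label{eqHhat}
\hat h_{\bu,\bs}(Z,W)=\E\bigg[\frac{\hat E_k(W)}{\hat E_k(Z)}\,e^{(Z-W)\hat D_k}\prod_{q<k}e^{Z\xi_q-\Delta_qZ^2}\prod_{q\geq k}e^{W\xi_q-\Delta_qW^2}\bigg].
\end{equation}
As in \eqref{eqAnchor}, the random variable in the bracket does not depend on $k$. The function $\hat h$ is entire, and $\hat h(W,W)=1$.

\begin{prop}[Gaussian approximation]\label{PropGauss}
Suppose that either $i=j=l$, or $l=1$ and $2\leq a\leq Lt^{1/6}$. Write $\hat v=(v-r_l)/\e_l$ for $v\in\mathbb C$, and let $z=\tilde w$, $\hat h=\hat h_{\bu^l,\bs^l}$ and $a_{ij}=1+a\Id(i\neq j)$. For $W,W'\in\mathcal V$,
\[
|\hat h(\hat z,\hat w')|\leq\omega_{ij}\,e^{C(X^2+X'^2)}.
\]
If moreover $X,X'\leq\eta_l^{-1/8}$, then
\[
|h(z,w')-\hat h(\hat z,\hat w')|\leq\eta_l\,a_{ij}\,\omega_{ij}\,e^{C(X^2+X'^2)}.
\]
\end{prop}

We pass from kernels to determinants by the following standard fact.
\begin{lem}\label{LemDet}
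Let $S,\hat S$ be kernels on one or two copies of a fixed wedge, both bounded by $Ce^{-2X-2X'}$. If $|S-\hat S|\leq\beta e^{-X-X'}$ for $X,X'\leq\eta^{-1/9}$, then their Fredholm determinants differ by $\Or(\beta+\eta^2)$.
\end{lem}
\begin{proof}
For the remaining $W,W'$ we have $|S-\hat S|\leq C\eta^2e^{-X-X'}$. Replace the rows one at a time in each term of the series, and use Hadamard's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(b)]
We may assume $a\geq2$. Apply Proposition~\ref{PropFormula}(ii) with $b_i=r_i-\e_i$, so that $W,W'\in\Sigma(-1)$. Multiply the kernel by $\ell(w)/\ell(w')$, where $\ell(w)=f_*(\tilde w)$ on $\Sigma_1$ and $\ell(w)=\omega f_*(w)$ on $\Sigma_2$. Including the Jacobians, and writing $h=h(\tilde w,w')$, the four blocks become
\begin{equation}\label{eqBlocks}
\begin{gathered}
T_{11}=-\frac{g_1(W')\,h}{W+W'},\qquad T_{22}=-\frac{g_2(W)\,h}{W+W'},\qquad T_{12}=\frac{\e_2}{\tilde w-w'}\,\frac h\omega,\\
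T_{21}=\frac{\e_1}{\tilde w-w'}\,\omega h\,g_2(W)g_1(W')+\e_1J(w,w')\,\omega\,\frac{f_*(w)}{f_*(\tilde w')}.
\end{gathered}
\end{equation}

\emph{Bounds.} In $T_{12}$ we have $|\tilde w-w'|\geq2a\e_1$. In $T_{21}$, suppose first that $|\tilde w-w'|\geq\e_1/4$, and let $W'$ be any point within distance $1/2$ of $\Sigma(-1)$. Since $|\tilde w-w'|/\e_1\geq2a-|W|-|W'|$, and since the other three poles of $J$ are at distance at least $\e_1$,
\begin{equation}\label{eqRational}
\frac{\e_1}{|\tilde w-w'|}\leq C\,\frac{X+X'}a,\qquad\e_1|J(w,w')|\leq C .
\end{equation}
Propositions~\ref{PropSteep} and~\ref{PropBound} give
\begin{equation}\label{eqTiny}
\omega\,\big|f_*(w)/f_*(\tilde w')\big|\leq Ce^{-a^3}e^{-cXY^2-cX'Y'^2}.
\end{equation}
Thus $|T_{21}|\leq Ca^{-1}e^{-cXY^2-cX'Y'^2}$ in this case. If instead $W'\in\Sigma(-1)$ and $|\tilde w-w'|<\e_1/4$, the same bound follows from the maximum principle on the disc of radius $1/2$ around $W'$. Indeed, $T_{21}$ is holomorphic in this disc, and the previous case applies on its boundary.

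Now conjugate a second time, by $e^{-c_0XY^2}$ on $\Sigma_1$ and by $e^{c_0XY^2}$ on $\Sigma_2$, with $c_0>0$ small. The diagonal blocks become $\Or(e^{-2X-2X'})$, and the off-diagonal blocks $\Or(a^{-1}e^{-2X-2X'})$. The determinant is unchanged if we multiply $T_{12}$ by $a$ and divide $T_{21}$ by $a$. Deleting $T_{21}$ and using Lemma~\ref{LemDet}, we get
\begin{equation}
p_t(\bP)=\det(1-T_{11})\det(1-T_{22})+\Or(a^{-2}).
\end{equation}

\emph{Diagonal blocks.} On $\Sigma(-1)$ define
\begin{equation}\label{eqA}
A_{\bu,\bs}(W,W')=-\frac{e^{-(W^3+W'^3)/3}\,\hat h_{\bu,\bs}(-W,W')}{W+W'} .
\end{equation}
Conjugate $A_{\bu^i,\bs^i}$ in the same way as $T_{ii}$, with $X^3$ in place of $XY^2$. Proposition~\ref{PropSteep}, Proposition~\ref{PropGauss} with $i=j=l$, and Lemma~\ref{LemDet} give
\[
\det(1-T_{ii})=\det(1-A_{\bu^i,\bs^i})+\Or(\eta_i).
\]
For $i=1$ this estimate holds also when $\alpha=1$. In that case $\det(1-T_{11})=p_t(\bP)$ by Proposition~\ref{PropFormula}(i). The determinant of $A_{\bu,\bs}$ is continuous in $(\bu,\bs)$ by dominated convergence. So we can fix any $(\bu,\bs)$ and let $t\to\infty$ in \eqref{eqFN} with $a=0$. This gives
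\begin{equation}\label{eqIdent}
\det(1-A_{\bu,\bs})=\Phi(\bu,\bs),
\end{equation}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}(a)]
Put $\eta=\eta_1$, $\hat w=(w-r_1)/\e_1$ and $\hat f_*(V)=e^{-V^3/3-aV^2}$. By \eqref{eqDer},
\begin{equation}\label{eqfhat}
\frac{\dx}{\dx\hat w}\log f_*(w)=\frac{\chi(r_1)}{\chi(w)}\,(\log\hat f_*)'(\hat w).
\end{equation}
The critical points of $\hat f_*$ are $\hat r_1=0$ and $\hat r_2=-2a$. At these points $\hat f_*$ satisfies the bounds of Proposition~\ref{PropSteep} with $Y=X$. In each of the two cases below, the \emph{hatted kernel} is obtained by replacing $f_*$ and $h$ with $\hat f_*$ and $\hat h_{\bu,\bs}$, evaluated at the hatted variables. In its second conjugation we use $X^3$ in place of $XY^2$.

\emph{Case $2\leq a\leq Lt^{1/6}$.} Here $\delta^2\leq C\eta$, so $\e_2/\e_1=1+\Or(\eta)$. Take $b_i=r_i-\e_1$ and parametrize both contours by $w=r_i+\e_1W$. Then \eqref{eqBlocks} holds with $\e_1$ in place of $\e_2$. The bounds proven above persist, and they hold for the hatted kernel too. The rational factors are the same in both kernels and depend only on $a,W,W'$.

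For $X,X'\leq\eta^{-1/9}$ we compare the remaining factors.
\begin{itemize}
\item By Proposition~\ref{PropSteep}, $g_i(W)=e^{-2W^3/3}(1+\Or(\eta X^5))$.
\item The error in $h$ is given by Proposition~\ref{PropGauss}. In the off-diagonal blocks, its factor $a_{ij}$ is compensated by the factor $\e_1/(\tilde w-w')=\Or((X+X')/a)$.
\item Integrate \eqref{eqfhat} from $\tilde w'$ to $w$ through $r_1$ and $r_2$. The logarithms of $f_*(w)/f_*(\tilde w')$ and of its hatted version differ by $\Or(\eta a^3(X+X')^4)$. Now use
\begin{equation}\label{eqExp}
|e^x-e^y|\leq|x-y|\,(|e^x|+|e^y|).
\end{equation}
The factor $a^3$ is absorbed by \eqref{eqTiny}.
\end{itemize}
Near $\tilde w=w'$ we apply the maximum principle to the difference of the two kernels, which is holomorphic there because $\hat h(W,W)=1$. So the conjugated kernels differ by $\Or(\eta e^{-X-X'})$. By Lemma~\ref{LemDet}, their determinants differ by $\Or(\eta)$.

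\emph{Case $-L\leq a\leq2$.} Use Proposition~\ref{PropFormula}(i) with
\[
b=r_1-2R\e_1,\qquad b_1=r_1+3R\e_1,\qquad b_2=r_1+R\e_1,\qquad R=4L+1 .
\]
Since $\delta=4a\e_1$, the conditions there are satisfied. After conjugation the kernel is
\[
\sum_{j=1}^2\int_{\Gamma(b_j)}q_j(w,z)\,\frac{f_*(w)}{f_*(z)}\,\frac{h(z,w')}{z-w'}\,\dx z .
\]
In the hatted variables the rational factors are bounded and do not depend on $t$. Conjugate by $e^{c_0XY^2}$ and apply the three propositions with $i=j=l=1$. In both kernels, the part $|\hat z|>\eta^{-1/9}$ of the integral contributes $\Or(\eta e^{-X-X'})$. On the rest, \eqref{eqfhat} and Proposition~\ref{PropGauss} give a difference of the same order. So again the determinants differ by $\Or(\eta)$.

\emph{Identification.} In both cases the hatted determinant depends only on $(a,\bu,\bs)$, and it is continuous in $(\bu,\bs)$. Fix these parameters, and apply the estimate just proven to the points appearing in \eqref{eqFN}, with $t\to\infty$. We find that the hatted determinant equals $\Pb(\bigcap_k\{\mathcal M_a(u_k)\leq s_k\})$.
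\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
The process $\mathcal A_1$ is stationary and has continuous paths~\cite{QR13}. Hence $\Phi$ is uniformly continuous for bounded $\bu$ and $\bs\in[-\infty,\infty]^d$.

Suppose that $|s_k|,|s'_k|\leq L$ and $a\geq2$. Then \eqref{eqCoord} gives $|u_k|\leq C/a$, so $|\nu_k|\leq Ct^{2/3}$. The formula for $s^2$ then gives $|\mu_k|\leq C(\alpha t)^{2/3}$. Thus $\bP$ is $C$-admissible, and (i) follows from Theorem~\ref{ThmMain}(b).

For (ii) only $a>t^{1/6}$ remains to be considered. Letting $t\to\infty$ at fixed $a$ in Theorem~\ref{ThmMain} gives
\[
\Pb\Big(\bigcap_k\{\mathcal M_a(u_k)\leq s_k\}\Big)=\Phi(\bu,\bs)\,\Phi(\bu,\bs+4a\bu)+\Or(a^{-2}).
\]
Compare this with Theorem~\ref{ThmMain}(b), and use $\delta\to0$ in \eqref{eqCoord}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmOnePoint}]
We may assume $a\geq2$. As just seen, $P$ is $C$-admissible and $|u^i|\leq C/a$. Now $H(z,w)=f_P(w)/f_P(z)$. Conjugating with $f_P$ instead of $f_*$, we obtain \eqref{eqBlocks} with $h=\omega=1$ and with $f_P$ in place of $f_*$, also in the definition of $g_i$. All bounds persist, by Proposition~\ref{PropBound} and \eqref{eqE} below.

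For $X\leq\eta_2^{-1/8}$ we have $\chi(r_i)/\chi(w)=1-(1-2r_i)\eta_iW+\Or(\eta_i^2X^2)$. Also $|(1-2r_i)u^i|\leq C\delta/a=C\eta_1$. By \eqref{eqDer}, the terms of order $\eta_i$ therefore cancel between $w$ and $\tilde w$, and
\[
g_i(W)=e_i(W)^2\big(1+\Or(\eta_2^2X^5)\big),\qquad e_i(W)=e^{-W^3/3+s^iW}.
\]
Put $\theta=1/(2a)$ and $\kappa=\e_2/\e_1$. The rational factors in $T_{12}$ and in the first term of $T_{21}$ are, respectively,
\[
\frac{\kappa\theta}{1-\theta(W+\kappa W')}\qquad\text{and}\qquad\frac{-\theta}{1+\theta(\kappa W+W')}.
\]
Replace each of them by the first three terms of its geometric series, replace $g_i$ by $e_i^2$, and drop the term containing $J$. We use \eqref{eqRational}, \eqref{eqTiny} and the maximum principle as before. By Lemma~\ref{LemDet}, the determinant changes by $\Or(\theta^4+\eta_2^2)$. After a conjugation, the new determinant is
\[
\mathcal D(\theta)=\det\begin{pmatrix}1-A_1&-B_\theta\\-B_{-\theta}^{\mathsf T}&1-A_2\end{pmatrix},
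\]
where
\[
A_i=-\frac{e_i(W)e_i(W')}{W+W'},\qquad B_\theta=\sqrt\kappa\,e_1(W)e_2(W')\sum_{k=0}^2\theta^{k+1}(W+\kappa W')^k .
\]
The function $\mathcal D$ is entire, and it is bounded on $|\theta|\leq1$ uniformly in $s,s',\kappa$. Transposing the kernel shows that it is even. By \eqref{eqIdent}, $\det(1-A_i)=F(s^i)>0$. With the bilinear pairing on $\Sigma(-1)$, the Schur complement formula gives
\[
\mathcal D(\theta)=F(s)F(s')\Big(1+\kappa\theta^2\prod_{i=1}^2\langle e_i,(1-A_i)^{-1}e_i\rangle\Big)+\Or(\theta^4).
\]
Since $\partial A_i/\partial s^i=-e_i\otimes e_i$, the $i$-th factor of the product is $F'(s^i)/F(s^i)$. Finally $|\kappa-1|\theta^2\leq C\delta^2a^{-2}=C\eta_1^2$, which gives \eqref{eqOnePoint}.
\end{proof}

\begin{remark}[Optimality]\label{RemOpt}
Fix $\alpha\in(0,1]$. Take $P_1=(m,n)$ with $s,s'$ bounded, and $P_2=(m-1,n)$. Then $p_t(P_1,P_2)=p_t(P_1)$. Up to $\Or(t^{-2/3})$, this equals $F(s)F(s')$ if $\alpha<1$. If $\alpha=1$ it equals $F(s)$, by the estimate for $g_1$ in the last proof.

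On the other hand, in \eqref{eqHhat} we have $\hat D_1=\eta_i\big(\chi(r_i)^{1/2}\mathcal N-1+r_i\big)_+$, with $\mathcal N$ standard Gaussian. So $\E\hat D_1=c_i\eta_i$ with $c_i>0$. Expanding \eqref{eqHhat} to first order in $\eta_i$ and using \eqref{eqIdent}, we get $\Phi(\bu^i,\bs^i)=F(s^i_1-c_i\eta_i)+\Or(t^{-2/3})$. Since $F'>0$, the error in Theorem~\ref{ThmMain} is exactly of order $t^{-1/3}$ in these examples.
\end{remark}

\subsection{Proof of the estimates}\label{SectEstimates}
Let $w=r_i+\e_iW$ be within distance $C\e_i$ of $\Sigma(r_i)\cup\Gamma(r_i)$. Then $|w|\geq c(r_i+|w-r_i|)$ and $|1-w|\geq c(1+|w-r_i|)$. In particular,
\begin{equation}\label{eqChi}
\Big|\frac{\chi(r_i)}{\chi(w)}\Big|\leq C\,\frac YX,\qquad\Big|\frac{\chi(r_i)}{\chi(w)}-1\Big|\leq C\eta_iY .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{PropSteep}]
Write $r=r_i$ and $w=r+\zeta$. Since $r$ is a critical point,
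\begin{equation}\label{eqfprime}
(\log f_*)'(w)=\zeta\Big(\frac{m_*}{rw}-\frac{n_*}{(1-r)(1-w)}\Big).
\end{equation}
For $\zeta=\varrho e^{\I\vartheta}$ with $\cos2\vartheta=0$, this gives
\[
\frac{\dx}{\dx\varrho}\log|f_*(w)|=\varrho^2\cos\vartheta\,\Big(\frac{m_*}{r|w|^2}+\frac{n_*}{(1-r)|1-w|^2}\Big).
\]
The bracket is at least $ct/(r+\varrho)^2$. Hence for $W\in\Sigma(0)$, both $|f_*(w)/f_*(r)|$ and $|f_*(r)/f_*(\tilde w)|$ are at most
\[
\exp\big(-ct\varrho^3/(r+\varrho)^2\big)\leq Ce^{-cXY^2}.
\]

A point of $\mathcal V$ is at bounded distance from $\Sigma(0)$, so it remains to bound derivatives. By \eqref{eqDer} and \eqref{eqScales}, $\e_i|(\log f_*)'|\leq CY(|a|+Y)$. This is at most $\frac c2XY^2+C(1+|a|^{3/2})$, which proves the second bound. Next, \eqref{eqfprime} gives
\[
\frac{\dx\log g_i}{\dx W}=-2W^2\e_i^3\Big(\frac{m_*}{r\,(r^2-\zeta^2)}+\frac{n_*}{(1-r)((1-r)^2-\zeta^2)}\Big).
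\]
This is $\Or(Y^2)$, which proves the first bound. It is also $-2W^2+\Or(\eta_i^2X^4)$, because $\e_i^{-3}=m_*r^{-3}+n_*(1-r)^{-3}$. Finally, $\chi\leq1/4$ on $[r_2,r_1]$. So \eqref{eqDer} gives $\log(f_*(r_1)/f_*(r_2))\geq4t(\delta/2)^3/6=4a^3/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropBound}]
Integrate \eqref{eqDer}, using \eqref{eqChi}, $-L\leq s^i_k\leq C/\eta_i$ and $\Re W\leq-1/2$. This gives
\begin{equation}\label{eqE}
\Big|\frac{E_k(w)}{E_k(r_i)}\Big|+\Big|\frac{E_k(r_i)}{E_k(\tilde w)}\Big|\leq e^{-|s^i_k|/2+CXY}.
\end{equation}

Let $a\geq2$. If $\alpha\leq1/2$, then
\[
|\log(E_k(r_2)/E_k(r_1))|=|\nu_k\log(2-\alpha)-\mu_k\log\alpha|\leq Ct^{2/3}\leq Ca^2.
\]
If $\alpha>1/2$, admissibility gives $|s_k|,|s_k'|\leq Ca$. The same bound then follows by integrating \eqref{eqDer}, with $i=1$, over $W\in[-2a,0]$.

For $v\in\mathbb C$ and $r\in(0,1)$,
\begin{equation}\label{eqL2}
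(|v|+|1-v|)^2\leq\frac{|v|^2}r+\frac{|1-v|^2}{1-r}=1+\frac{|v-r|^2}{\chi(r)},
\end{equation}
and also $|v|+|1-v|\leq1+2|v-r|$. As $N\e_i\eta_i=2(u^i_d-u^i_1)\leq C$, it follows that
\begin{equation}\label{eqL1}
(|v|+|1-v|)^N\leq e^{CXY}\qquad\text{for }v\in\{w,\tilde w\}.
\end{equation}
For each path use \eqref{eqAnchor} with an index $k$ such that $D_k=0$. By \eqref{eqE} and \eqref{eqL1},
\begin{equation}\label{eqCrude}
|h(\tilde w,w')|\leq e^{C(XY+X'Y')}\sum_k\frac{E_k(r_j)}{E_k(r_i)} .
\end{equation}
This proves the claim unless $(i,j)=(2,1)$.

In that case let $k_0$ be an index attaining $\omega$. If $|\tilde w-r_2|+|w'-r_1|\leq r_1-r_2$, then $|\tilde w|\leq|w'|$ and $|1-w'|\leq|1-\tilde w|$. So $|e^\lambda|\leq1$, and using \eqref{eqAnchor} with $k=k_0$ for all paths gives the claim. Otherwise $|W'|>a$ or $|W|>a\e_1/\e_2$. By \eqref{eqScales} and $a\leq1/\eta_1$, this implies $XY+X'Y'\geq a^2$. The sum in \eqref{eqCrude} is at most $e^{Ca^2}/\omega$, so the claim follows again.
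\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropGauss}]
Write $\eta=\eta_l$, $\sX=X+X'$ and $S_k=1+|s_k^i|+|s_k^j|$. The symbols $u_k,s_k,\Delta_q$ refer to $(\bu^l,\bs^l)$. In the second case of the proposition we have $\eta a^2\leq C$, $\delta^2\leq C\eta$ and $S_k\leq Ca$. In both cases, therefore, $\eta a_{ij}S_k\leq C$, and $\chi(r_l)/\chi=1+\Or(\eta)$ on the segment $[r_i,r_j]$. In particular,
\[
\frac{\hat E_k(\hat r_j)}{\hat E_k(\hat r_i)}\asymp\frac{E_k(r_j)}{E_k(r_i)} .
\]
The bound on $\hat h$ is now proven like Proposition~\ref{PropBound}, with $Y=X$. One uses \eqref{eqHhat} in place of \eqref{eqAnchor}, and $\E|e^{Z\xi_q-\Delta_qZ^2}|=e^{\Delta_q(\Im Z)^2}$ in place of \eqref{eqL1}.

Let now $X,X'\leq\eta^{-1/8}$. On the broken line from $z$ through $r_i$ and $r_j$ to $w'$,
\begin{equation}\label{eqChi2}
\chi(r_l)/\chi(v)=1+\Or(\eta\sX).
\end{equation}
Let $\lambda=\int_{w'}^z\dx v/\chi(v)$, an ordinary line integral along this line, and let $\hat\lambda=\hat z-\hat w'$. This $\lambda$ is the one in \eqref{eqAnchor}, and
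\begin{equation}\label{eqLambda}
|\lambda/\eta-\hat\lambda|\leq C\eta a_{ij}\sX^2\leq1 .
\end{equation}

\emph{Step 1: decomposition.} Let $\rho_1,\dots,\rho_d$ be nonnegative functions with sum $1$ on $\{D\in\R^d:\min_kD_k=0\}$, and put $\Psi_k(\zeta,D)=\rho_k(D)e^{\zeta D_k}$. By \eqref{eqAnchor}, \eqref{eqHhat} and a shift of the Gaussian variables,
\begin{equation}\label{eqDecomp}
h=\sum_k\Pi_k\,\E_k\big[\mathcal L\,\Psi_k(\lambda/\eta,\eta D)\big],\qquad
\hat h=\sum_k\hat\Pi_k\,\E_k\big[\hat{\mathcal L}\,\Psi_k(\hat\lambda,\hat D)\big].
\end{equation}
Here $\Pi_k=E_k(w')/E_k(z)$ and $\hat\Pi_k=\hat E_k(\hat w')/\hat E_k(\hat z)$. To describe $\E_k$, let $(r,v)=(r_i,z)$ for $q<k$ and $(r,v)=(r_j,w')$ for $q\geq k$. Under $\E_k$ the $B_q$ are independent binomial with parameters $(N_q,r)$. The $\xi_q$ are independent Gaussian with mean $2\Delta_q\hat r$ and variance $2\Delta_q$. Finally,
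\[
\mathcal L=\prod_q\Big(\frac vr\Big)^{B_q}\Big(\frac{1-v}{1-r}\Big)^{N_q-B_q},\qquad
\hat{\mathcal L}=\prod_qe^{(\hat v-\hat r)\xi_q-\Delta_q(\hat v^2-\hat r^2)} .
\]
By \eqref{eqL2} and a Gaussian integral, both have $L^2$-norm at most $e^{C\sX^2}$.

We choose the $\rho_k$ as follows. If $(i,j)=(2,1)$ and $\Re\hat\lambda\leq-2$, take $\rho_{k_0}=1$. Otherwise take
\[
\rho_k(D)=\frac{e^{-\Lambda D_k}}{\sum_qe^{-\Lambda D_q}},\qquad\Lambda=|\hat\lambda|+2,
\]
where the denominator is at least $1$. In both cases, for $|\zeta-\hat\lambda|\leq1$, the function $\Psi_k$ is bounded by $1$. It is $1$-Lipschitz in $\zeta$ and $Ca_{ij}\sX$-Lipschitz in $D$. Moreover, every $k$ with $\rho_k\not\equiv0$ satisfies
\begin{equation}\label{eqWeight}
E_k(r_j)/E_k(r_i)\leq\omega_{ij}\,e^{C\sX^2}.
\end{equation}
This is immediate unless $(i,j)=(2,1)$ and $\Re\hat\lambda>-2$. In that case $\sX\geq2a$, and we use the last statement of Proposition~\ref{PropBound}.

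\emph{Step 2: prefactors.} By \eqref{eqDer} and \eqref{eqChi2},
\[
\log\Pi_k-\log\hat\Pi_k=\Or\big(\eta\sX(a_{ij}+\sX)(S_k+\sX)\big).
\]
This is both $\Or(\sX^2)$ and $\Or(\eta a_{ij}S_k\sX^3)$. By \eqref{eqE} and \eqref{eqWeight}, $|\Pi_k|\leq\omega_{ij}e^{-S_k/2+C\sX^2}$. Hence
\begin{equation}\label{eqPi}
|\Pi_k|+|\hat\Pi_k|\leq\omega_{ij}e^{C\sX^2},\qquad|\Pi_k-\hat\Pi_k|\leq\eta a_{ij}\omega_{ij}e^{C\sX^2}.
\end{equation}

\emph{Step 3: coupling.} We use the following theorem of Rio~\cite{Rio09}, see also~\cite{Bob18}. A sum of independent centered variables $\zeta_k$ with total variance $\sigma^2$ can be coupled with a centered Gaussian variable of variance $\sigma^2$ at $L^2$-distance at most $C\sigma^{-1}(\sum_k\E\zeta_k^4)^{1/2}$, where $C$ is universal. For a centered binomial variable this distance is at most $C$, whatever its parameters are.

Since $N_q\e_l\eta=2\Delta_q$, the variable $\beta_q=\eta(B_q-r_lN_q)$ has mean $2\Delta_q\hat r$. Its variance is $2\Delta_q\chi(r)/\chi(r_l)=2\Delta_q(1+\Or(\eta))$. So under $\E_k$ we can couple, independently for each $q$, with $\|\beta_q-\xi_q\|_2\leq C\eta$. Equation \eqref{eqD} reads $\eta(D_{q+1}-D_q)=s_{q+1}-s_q-\beta_q$. Therefore $\|\eta D-\hat D\|_2\leq C\eta$. Together with \eqref{eqLambda}, this yields
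\begin{equation}\label{eqPsi}
\|\Psi_k(\lambda/\eta,\eta D)-\Psi_k(\hat\lambda,\hat D)\|_2\leq C\eta a_{ij}\sX^2 .
\end{equation}
Further, with ordinary line integrals,
\[
\log\mathcal L=\sum_q\int_{\hat r}^{\hat v}\frac{\chi(r_l)}{\chi(r_l+\e_lV)}(\beta_q-2\Delta_qV)\,\dx V,\qquad
\log\hat{\mathcal L}=\sum_q\int_{\hat r}^{\hat v}(\xi_q-2\Delta_qV)\,\dx V .
\]
On these segments $\|\xi_q-2\Delta_qV\|_2\leq C\sX$. So \eqref{eqChi2} gives $\|\log\mathcal L-\log\hat{\mathcal L}\|_2\leq C\eta\sX^3$. By \eqref{eqExp} and the Cauchy--Schwarz inequality, $\E_k|\mathcal L-\hat{\mathcal L}|\leq\eta e^{C\sX^2}$. Inserting this, \eqref{eqPi} and \eqref{eqPsi} into \eqref{eqDecomp} finishes the proof.
\end{proof}

\section{Monotonicity -- Proof of Theorem~\ref{ThmMono}}\label{SectMono}
The expansion \eqref{eqGa} follows from Theorem~\ref{ThmOnePoint} by letting $t\to\infty$ at fixed $a$, with $u\to0$.

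For the rest we need a variational formula. By~\cite[Lemma~A.1]{FN15}, $G_a(s)$ is the Fredholm determinant on $L^2(s,\infty)$ of the kernel
\begin{multline*}
K_a(x,y)=\int_0^\infty\Big[(1-e^{4a\lambda})\Ai_a(x+\lambda)\Ai_a(y+\lambda)\\
+e^{2a\lambda}\big(\Ai_a(x-\lambda)\Ai_a(y+\lambda)+\Ai_a(x+\lambda)\Ai_a(y-\lambda)\big)\Big]\dx\lambda,
\end{multline*}
where $\Ai_a(x)=\Ai(x+a^2)$. In particular $G_a(s)$ is continuous in $a$. By~\cite[Theorem~2 and the reflection lemma]{QR20}, for $a\geq0$ the same determinant is the probability that the KPZ fixed point started from $2a|x|$ is at most $a^2+s$ at time $1$ and position $0$. For initial data $h_0$, this height has the law of $\sup_x(\mathcal A_2(x)-x^2+h_0(x))$, where $\mathcal A_2$ is the Airy$_2$ process~\cite[Section~4]{MQR21}. Thus
\begin{equation}\label{eqVar}
G_a(s)=\Pb\big(\mathcal A_2(x)\leq s+(|x|-a)^2\text{ for all }x\in\R\big).
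\end{equation}

The next lemma is the usual reflection positivity of a reversible Markov process, passed to the limit.
\begin{lem}\label{LemRP}
For continuous $\varphi,\psi:[0,\infty)\to\R$ let
\[
\mathcal B(\varphi,\psi)=\Pb\big(\mathcal A_2(-x)\leq\varphi(x)\text{ and }\mathcal A_2(x)\leq\psi(x)\text{ for all }x\geq0\big).
\]
Then $\mathcal B(\varphi,\psi)^2\leq\mathcal B(\varphi,\varphi)\,\mathcal B(\psi,\psi)$.
\end{lem}
\begin{proof}
The process $\mathcal A_2$ is the limit, in finite-dimensional distributions, of the rescaled largest eigenvalue of the stationary Ornstein--Uhlenbeck process on Hermitian matrices~\cite{AvM05,TW04}. Given the matrix at time $0$, the future and the time-reversed past are independent and identically distributed. So for this eigenvalue, with the conditions imposed at finitely many $x$, the inequality is the Cauchy--Schwarz inequality for two conditional probabilities. It passes to the limit because $\mathcal A_2$ has continuous marginals. Now let the finite set increase to a dense one, and use the continuity of the paths of $\mathcal A_2$.
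\end{proof}

Let $\varphi_a(x)=s+(x-a)^2$, so that $G_a(s)=\mathcal B(\varphi_a,\varphi_a)$. For $a,b\geq0$, stationarity and \eqref{eqVar} give
\[
G_{(a+b)/2}(s)=\Pb\big(\mathcal A_2(x)\leq s+\min\{(x+a)^2,(x-b)^2\}\text{ for all }x\big)\leq\mathcal B(\varphi_a,\varphi_b).
\]
By Lemma~\ref{LemRP},
\[
G_{(a+b)/2}(s)^2\leq G_a(s)\,G_b(s).
\]
Letting $b\to\infty$ and using \eqref{eqGa} gives $G_a(s)\geq F(s)^2>0$. So $a\mapsto\log G_a(s)$ is finite, continuous and midpoint convex, hence convex. It has a finite limit at infinity, so it is nonincreasing. If it were not strictly decreasing, it would be eventually constant. This contradicts \eqref{eqGa}, because $F'(s)>0$ by the Painlev\'e representation of $F_1$~\cite{TW96}.\qed

\end{document}
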